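\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,booktabs,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\ta}{\tilde a}

\title{Eccentricity Growth from the Ionization of Gravitational Molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A black hole binary inside a cloud of ultralight bosons loses energy and angular momentum by ionizing the cloud. For comparable masses, this process has been reported to circularize the orbit rapidly unless the semi-major axis $a$ is below about $10^{-3}$ Bohr radii $r_b$. We derive the ionization rates of the molecular ground state for every mass ratio and eccentricity, with a relative error of order $\nu(a/r_b)^{5/4}$, where $\nu\le1/4$ is the symmetric mass ratio. We find that the reported circularization rate is dominated by a surface term, which would ionize even the cloud of a single black hole at rest. The physical eccentricity evolution is a competition between the monopole and a quadrupole sideband. At leading order in $a/r_b$, we prove that ionization increases the eccentricity for all $0<e<1$ and all mass ratios, with $e/\sqrt{1-e^2}$ growing faster than $a^{-1/3}$. This limit also applies to dark matter solitons. The finite-separation corrections preserve the growth up to at least $a\approx0.1\,r_b$. Below its turnover, the gravitational wave background of circular binaries scales as $h_c\propto f^{19/12}$ at leading order.
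\end{abstract}

\section{Introduction}

Gravitational wave (GW) observations now reach from stellar-mass black hole (BH) mergers~\cite{LIGO} to a nanohertz background attributed to supermassive binaries~\cite{NANOGrav}. Both are sensitive to the matter around the source. Since many environments accelerate an inspiral in similar ways, their effect on the eccentricity is an important means of telling them apart.

Ultralight bosons~\cite{Hu,Hui} provide one such environment. Around a single BH they form gravitational atoms, which a light companion can ionize~\cite{Baumann}, and this process has been studied on eccentric orbits~\cite{TSB,Xu,Schwemberger}. Around a close binary they form gravitational molecules~\cite{Ikeda}. The response of a scalar field to a circular, comparable-mass binary has been computed in several settings~\cite{Wong,Annulli,Buehler,Tomaselli}. In particular, Roy et al.~\cite{Roy} obtained the torque from molecular ionization for general mass ratio and used it in a search of GW data. For eccentric orbits, Ref.~\cite{CE} found eccentricity growth from the evolution of bound molecular states at separations above the Bohr radius, without including ionization. Ref.~\cite{Eytan} developed a harmonic decomposition of dynamical friction in homogeneous media and applied it to gas.

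To our knowledge, the only calculation of molecular ionization by an eccentric, comparable-mass binary is that of Guo et al.~\cite{Guo}. They simulated equal-mass binaries and modeled the flux at small eccentricity by dividing the cloud into co-moving and non-co-moving regions. They concluded that the co-moving region circularizes the binary efficiently for $10^{-3}\lesssim\ta\lesssim1$, where $\ta\equiv a/r_b$.

In this work we replace that division by a systematic expansion valid for any mass ratio and eccentricity. Like Refs.~\cite{Tomaselli,Roy}, we perturb the states of the binary's monopole, and we claim no novelty for the circular limit. The new results are the eccentric rates, Eq.~(\ref{eq:rate}), including the leading second-order term; a proof of eccentricity growth at leading order in $\ta$ for all $e$, Eq.~(\ref{eq:main}); and its extension to $\ta\lesssim0.1$. We also reproduce both rate coefficients of Ref.~\cite{Guo} and identify why they differ from ours. The rates are derived in perturbation theory, with the remainder estimated by power counting. The inequalities that fix the sign of $\dd e/\dd t$ are proved exactly.

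Sec.~\ref{sec:setup} describes the system, and Sec.~\ref{sec:ion} derives the rates and compares them with Ref.~\cite{Guo}. Sec.~\ref{sec:orbit} treats the orbital evolution and the stochastic GW background (SGWB), and Sec.~\ref{sec:disc} discusses the limits of the results. Technical steps and proofs are collected in the appendices. We set $c=\hbar=1$.

\section{Ultralight Bosons around a Close Binary}\label{sec:setup}

Consider a binary of total mass $M$, mass fractions $X_1$ and $X_2$, and symmetric mass ratio $\nu=X_1X_2$. It is surrounded by a cloud of mass $M_g\ll M$, made of scalars of mass $\mu$. We define $\alpha=GM\mu$ and $r_b=1/(\mu\alpha)$. In this section, in Sec.~\ref{sec:ion} and in the appendices, lengths are in units of $r_b$, and energies and rates are in units of $\mu\alpha^2$. The orbital frequency is then $\Omega=\ta^{-3/2}$.

The BHs sit at $\vec r_1=X_2\vec d$ and $\vec r_2=-X_1\vec d$, where $\vec d=d\,(\cos\beta,\sin\beta,0)$ follows a Kepler orbit,
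\be
d=\ta(1-e\cos\mathcal E),\qquad \xi\equiv\Omega t=\mathcal E-e\sin\mathcal E,\qquad j\equiv\sqrt{1-e^2}.
\ee
We work in the non-relativistic regime $\alpha^2\ll\ta^{3/2}$, where the orbital frequency is far below the boson mass. We neglect the cloud's self-gravity and BH absorption. The field then obeys
\be
\mi\partial_t\psi=(H_0+U)\psi,\qquad H_0=-\frac12\nabla^2-\frac1r,\qquad
U=\frac1r-\sum_{i=1}^2\frac{X_i}{|\vec r-\vec r_i(t)|}.
\label{eq:schr}
\ee

A ground-state boson that absorbs the $N$th orbital harmonic leaves with momentum
\be
k_N=\sqrt{2N\Omega-1}.
\ee
We assume $\Omega>1/2$, so that all channels $N\ge1$ are open and no bound state is resonant. For $\ta\ll1$ the scales are ordered as
\be
\ta\;\ll\;1/k_N\sim\ta^{3/4}\;\ll\;1.
\label{eq:scales}
\ee
The emitted wavelength is thus longer than the binary but shorter than the cloud.

The potential $U$ is a small perturbation even for equal masses. Its Fourier transform is
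\be
\tilde U(\vec p)=\frac{4\pi}{p^2}\Big(1-\sum_iX_i\me^{-\mi\vec p\cdot\vec r_i}\Big)
=2\pi\nu\,(\hat p\cdot\vec d\,)^2+\mathcal O(\nu p\,d^3).
\label{eq:Up}
\ee
The zeroth-order term cancels because $\sum_iX_i=1$, and the first-order term cancels because $\sum_iX_i\vec r_i=0$. Hence $|\tilde U|\le\min(2\pi\nu d^2,\,8\pi/p^2)$.

\section{Ionization of Gravitational Molecules}\label{sec:ion}

\subsection{Initial and Final Wavefunctions}

The initial state is $\psi_g=\me^{-r}/\sqrt\pi$. The Coulomb continuum states~\cite{Bethe}, normalized to $2\pi\delta(k-k')$, are $\psi_{k\ell m}=2\sqrt{k\kappa}\,R_\ell(r)Y_{\ell m}$, where
\be
\begin{split}
R_\ell&=\mathcal N_\ell\,r^\ell\,\me^{-\mi kr}\,{}_1F_1(\ell+1+\mi/k;\,2\ell+2;\,2\mi kr),\\
\mathcal N_\ell&=\frac{2^\ell}{(2\ell+1)!}\prod_{n=1}^{\ell}\sqrt{1+n^2k^2},\qquad
\kappa(k)=\frac{2\pi}{1-\me^{-2\pi/k}}.
\end{split}
\ee
At large $k$, $R_\ell$ tends to the spherical Bessel function and $\kappa\to k$.

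We expand $\me^{-r}R_\ell=\mathcal N_\ell r^\ell\sum_nb_n^{(\ell)}r^n$. The radial equation gives, with $b_0=1$ and $b_{-1}=0$,
\be
(n+1)(n+2\ell+2)\,b_{n+1}^{(\ell)}=-(2n+2\ell+4)\,b_n^{(\ell)}-(1+k^2)\,b_{n-1}^{(\ell)}.
\label{eq:rec}
\ee
This series converges for all $r$.

\subsection{Form Factors}

A point mass at radius $x$ enters the multipole expansion of $U$ through
\be
\begin{split}
W_\ell(x)&\equiv\int_0^\infty\frac{r_<^\ell}{r_>^{\ell+1}}\,R_\ell\,\me^{-r}r^2\dd r
=I_\ell\,x^\ell-(2\ell+1)\,\mathcal N_\ell\sum_{n\ge0}\frac{b_n^{(\ell)}x^{\ell+n+2}}{(n+2)(n+2\ell+3)},\\
I_\ell&\equiv\int_0^\infty r^{1-\ell}R_\ell\,\me^{-r}\dd r,
\end{split}
\label{eq:W}
\ee
where $r_<=\min(r,x)$ and $r_>=\max(r,x)$. The series follows from splitting the integral at $r=x$. Up to a static term, the first-order matrix element is
\be
\begin{split}
\langle k\ell m|U|g\rangle&=-2\sqrt{\frac{k\kappa}{\pi}}\;\frac{4\pi Y_{\ell m}(\frac\pi2,0)}{2\ell+1}\;w_\ell^{(1)}(d)\,\me^{-\mi m\beta},\\
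w_\ell^{(1)}(d)&=X_1W_\ell(X_2d)+(-1)^\ell X_2W_\ell(X_1d).
\end{split}
\label{eq:me}
\ee
The constant $I_0$ is static, and $I_1$ cancels between the two BHs. The leading constant is therefore $I_2$, which we evaluate in Appendix~\ref{app:I2}:
\be
g(k)\equiv3I_2=\frac{9\lambda-1}{4}\sqrt{\frac{1+k^2}{1+4k^2}},\qquad
\lambda\equiv\exp\Big(-\frac{2\arctan k}{k}\Big).
\label{eq:g}
\ee
The factor $g$ measures the strength of the quadrupole relative to the monopole. It approaches unity at large $k$ as $1-9\pi/(8k)$, but is only $(9\me^{-2}-1)/4\approx0.05$ at threshold.

\subsection{Second-Order Correction and Accuracy}

Write $U=\sum_nU_n\me^{-\mi n\Omega t}$. The second-order amplitude for harmonic $N$ is
\be
\sum_n\big\langle k\ell m\big|\,U_{N-n}\,\big(-\tfrac12+n\Omega+\mi0-H_0\big)^{-1}U_n\,\big|g\big\rangle .
\ee
For $n=0$ the ground state is projected out, since it only produces a level shift of order $\nu\ta^2$.

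By Eq.~(\ref{eq:Up}), the integral over the intermediate momentum is dominated by $p\sim1/\ta$. There the propagator is $-2/p^2$ for the relevant harmonics, and the external states can be evaluated at the origin. The sum over $n$ becomes an equal-time product, which acts as a contact potential of strength
\be
-2\int\frac{\dd^3p}{(2\pi)^3}\frac{|\tilde U|^2}{p^2}
=-\frac\pi3\sum_{A,B}c_Ac_B\,|\vec r_A-\vec r_B|^3=-\frac{4\pi}{3}\nu^2d^3 .
\ee
Here the charges $c_A=(X_1,X_2,-1)$ sit at $(\vec r_1,\vec r_2,0)$. We used $(-\nabla^2)^3r^3=96\pi\delta^3(\vec r\,)$, and the infrared terms cancel because the total charge and dipole vanish. In the normalization of Eq.~(\ref{eq:me}), the form factor becomes
\be
w_\ell(d)=w_\ell^{(1)}(d)+\tfrac13\nu^2d^3\,\delta_{\ell0}.
\label{eq:w}
\ee

As a check, Eqs.~(\ref{eq:rec}) and (\ref{eq:W}) give $w_0^{(1)}=\text{const}-\frac16\nu d^2+\frac16\nu(1-2\nu)d^3+\cdots$. Adding the second-order term gives $w_0=\text{const}-\frac16\nu d^2(1-d)+\cdots$. The same contact interaction shifts the ground-state energy by $\frac23\nu d^2(1-d)$, which is the known united-atom expansion of a one-electron diatomic molecule~\cite{Brown}.

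Three contributions remain. Intermediate momenta $p\lesssim k$, together with the dependence of the contact term on $\vec k$, give an amplitude of order $\nu^2\ta^4k$. Relative to the leading amplitude $\nu\ta^2$, this is $\nu\ta^{5/4}$. Coulomb corrections to the contact term are of relative order $\nu\ta^2$, and the third Born term is of relative order $\nu^2\ta^2$, up to logarithms.

The Golden Rule, $\Gamma=|\text{amplitude}|^2/k$, therefore gives
\be
\boxed{\;\Gamma_{(N)\ell m}=\frac{64\pi\,Y_{\ell m}^2(\frac\pi2,0)}{(2\ell+1)^2}\,\kappa_N
\left[\oint\frac{\dd\xi}{2\pi}\,w_\ell(d)\cos(m\beta-N\xi)\right]^2,\;}
\label{eq:rate}
\ee
where a subscript $N$ means evaluation at $k=k_N$, as is also implied for $w_\ell$. The resulting fluxes have relative error $\mathcal O(\nu\ta^{5/4})$. No expansion in $e$ has been made.

\subsection{Scalings of the Ionization Rates}

The leading terms are $w_0=\text{const}-\nu d^2/6$ and $w_2=\nu g\,d^2/3$. We introduce the real Fourier coefficients
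\be
\frac{d^2}{\ta^2}=\sum_{n\in\mathbb Z}T_n\me^{\mi n\xi},\qquad
\frac{d^2}{\ta^2}\,\me^{2\mi\beta}=\sum_{n\in\mathbb Z}Z_n\me^{\mi n\xi},
\label{eq:TZ}
\ee
whose closed forms are given in Eq.~(\ref{eq:closed}). With $\Gamma_*\equiv\frac{2}{15}\nu^2\ta^4$, Eq.~(\ref{eq:rate}) reduces to
\be
\Gamma_{(N)00}=\tfrac{10}{3}\Gamma_*\kappa_NT_N^2,\qquad
\Gamma_{(N)20}=\tfrac23\Gamma_*\kappa_Ng_N^2T_N^2,\qquad
\Gamma_{(N)2,\pm2}=\Gamma_*\kappa_Ng_N^2Z_{\pm N}^2 .
\label{eq:two}
\ee
We call this the two-multipole approximation. It omits finite-size terms and the other multipoles, which change the fluxes at relative order $k^2\ta^2\sim\ta^{1/2}$. The Coulomb factors that it retains are formally of order $\ta^{3/4}$, but they have much larger coefficients.

At small eccentricity, $T_1\simeq-e$, $Z_1\simeq-3e$, $Z_2\simeq1$ and $Z_3\simeq e$. For $\ta\to0$ we then have
\be
\Gamma_{(2)22}=\frac{4}{15}\nu^2\ta^{13/4},\qquad
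\Gamma_{(1)00}=\frac{4\sqrt2}{9}\nu^2e^2\ta^{13/4},\qquad
\Gamma_{(1)22}=\frac{27}{10}\,\Gamma_{(1)00}.
\label{eq:lead}
\ee
All these channels scale as $\ta^{13/4}$. The strongest $N=1$ channel is the $(2,2)$ sideband, which is produced by the modulation of both the separation and the orbital phase.

\subsection{Comparison with the Co-moving Decomposition}\label{sec:compare}

For equal masses, Ref.~\cite{Guo} gives $\Gamma_{(1)00}\approx1.11\,e^2\ta^{13/4}$ and $\Gamma_{(2)22}\approx1.01\times10^{-3}\,\ta^{9/4}$, with both coefficients normalized at $\ta=0.5$. Eq.~(\ref{eq:lead}) instead gives $0.039\,e^2\ta^{13/4}$ and $\ta^{13/4}/60$.

The exponent $9/4$ was obtained by taking a perturbation $\propto1/r$ and assuming $r_b\ll1/k$. However, the quadrupole tide falls as $d^2/r^3$, and Eq.~(\ref{eq:scales}) shows that the scales are ordered the other way.

The monopole differs for a more basic reason. In the co-moving coordinate $\bar r=\ta r/d(t)$, the $N=1$ perturbation at first order in $e$ is
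\be
H^C_{(1)}=\frac e2\left(-\nabla^2+V-\Omega\,r\partial_r\right),
\label{eq:HC}
\ee
where $V$ is the binary potential at $d=\ta$ and we have dropped the bars. Ref.~\cite{Guo} integrates this operator over $r<\ta$ only.

Consider what this prescription gives for a single BH at rest, $V=-1/r$, which cannot ionize anything. Since $[H_0,r\partial_r]=-\nabla^2-1/r$, we have
\be
H^C_{(1)}\psi_g=\frac e2\left(H_0-\tfrac12k_1^2\right)r\partial_r\psi_g .
\ee
Its overlap with the final state vanishes when integrated over all space. When the integral stops at $r=\ta$, Green's identity leaves a surface term, and the rate is
\be
\Gamma=4\kappa_1e^2\mathcal J_{\rm surf}^2,\qquad
\mathcal J_{\rm surf}=\frac{\ta^2}{2}\me^{-\ta}\left[(1-\ta)R_0(\ta)-\ta R_0'(\ta)\right]\simeq\frac{\ta^2}{2}.
\label{eq:surf}
\ee
In this normalization the physical amplitude is $|\ta\,w_0'(\ta)|\simeq\nu\ta^2/3$, which is six times smaller for equal masses. The surface term arises because the coordinate transformation is discontinuous at $r=\ta$, and the matching terms on that sphere are omitted.

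Appendix~\ref{app:check} confirms this diagnosis. Imposing the cut at $r=\ta$ on our integrals reproduces both $1.11$ and $1.01\times10^{-3}$. The surface term supplies $88\%$ of the amplitude behind the first number.

The simulations of Ref.~\cite{Guo} are unaffected by this issue. At $\ta=0.8$, they give $N=1$ amplitudes in the $(0,0)$, $(2,0)$ and $(2,2)$ modes in the ratio $6:1:3$. The co-moving model gives $6:1:1$, or $6:1:2$ after an anisotropy correction. Our first-order form factors give $6:0.7:2.9$ with no adjustable input. This agreement is only indicative, because the second-order term is not small at $\ta=0.8$.

\section{Binary Orbital Evolution and Gravitational Wave Background}\label{sec:orbit}

We now restore physical units for $a$, $t$, $\Omega$ and $\Gamma$.

\subsection{Eccentricity Growth from Ionization}

The orbit has energy $-\nu M\alpha^2/(2\ta)$ and angular momentum $\nu Mj\sqrt{\ta}/\mu$. Each ejected boson removes energy $N\Omega$ and angular momentum $m$, so that~\cite{TSB,Guo}
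\be
\frac{\dd\ln a}{\dd t}=-\frac{2M_g}{\nu M\sqrt{\ta}}\sum_{N\ell m}N\,\Gamma_{(N)\ell m},\qquad
\frac{\dd e}{\dd t}=\frac{j^2M_g}{e\,\nu M\sqrt{\ta}}\sum_{N\ell m}\Big(\frac mj-N\Big)\Gamma_{(N)\ell m}.
\label{eq:balance}
\ee
It is convenient to define the growth index
\be
\gamma\equiv-\frac{\dd\ln(e/j)}{\dd\ln a}\bigg|_{\rm ion},
\ee
which is positive when ionization raises the eccentricity.

At leading order in $\ta$ we set $g_N=1$ and $\kappa_N=\sqrt{2N}\,\ta^{-3/4}$ in Eq.~(\ref{eq:two}). This gives
\be
\frac{\dd\ln a}{\dd t}=-\frac{2F(e)}{\tau},\qquad
\frac{\dd e}{\dd t}=\frac{j^2S(e)}{e\,\tau},\qquad
\frac1\tau=\frac{2\sqrt2\,\pi}{15}\,\nu\,\frac{G\rho_0}{\Omega}\,\ta^{5/4},
\label{eq:evol}
\ee
where $\rho_0=M_g/(\pi r_b^3)$ is the central density, and
\be
\begin{split}
F&=\sum_{N\ge1}N^{3/2}\sigma_N,\qquad \sigma_N=Z_N^2+Z_{-N}^2+4T_N^2,\\
S&=\sum_{N\ge1}N^{1/2}s_N,\qquad s_N=\frac2j\left(Z_N^2-Z_{-N}^2\right)-N\sigma_N .
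\end{split}
\label{eq:FS}
\ee
The mass ratio enters only through $\tau$.

In this limit the plane-wave amplitude is $\psi(0)\,\tilde U_N(\vec k)$, which involves the cloud only through its value at the binary. Eq.~(\ref{eq:evol}) therefore holds for any coherent, stationary background with density $\rho_0$ at the binary, provided it varies slowly over a wavelength and its binding energy is small compared with $\Omega$. Excited $s$ states and dark matter solitons are examples.

For $e\ll1$, the contributions to $S/e^2$ are $-4$ from the two $m=0$ channels, and $+9$, $+\sqrt2$ and $-\sqrt3$ from the $(2,2)$ channel at $N=1,2,3$. Since $F(0)=2\sqrt2$,
\be
\gamma_0=\frac{5+\sqrt2-\sqrt3}{4\sqrt2}\approx0.83 .
\label{eq:gamma0}
\ee
The $N=1$ sideband dominates. Each boson in this channel removes two units of angular momentum but only one quantum of orbital energy, which makes the orbit more eccentric.

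The sign is the same at every eccentricity. In Appendix~\ref{app:sign} we prove that, for $0<e<1$,
\be
\sum_{N\ge1}Ns_N=4e^2,\qquad s_1>4e^2,\qquad s_N<0\quad(N\ge3),\qquad
\sum_{N\ge1}N^2\sigma_N=4+2e^2 .
\label{eq:facts}
\ee
For any positive, non-increasing sequence $v_N$, the first three statements imply
\be
\sum_Nv_N\,Ns_N=4e^2v_2+(v_1-v_2)s_1+\sum_{N\ge3}(v_N-v_2)Ns_N\;\ge\;4e^2v_1 ,
\label{eq:weights}
\ee
with strict inequality if $v_1>v_2$. Taking $v_N=N^{-1/2}$ bounds $S$, and the last statement in Eq.~(\ref{eq:facts}) gives $F<6$. We conclude that
\be
\boxed{\;S(e)>4e^2,\qquad \gamma=\frac{S}{2e^2F}>\frac13\qquad\text{for all }0<e<1\text{ and all }\nu.\;}
\label{eq:main}
\ee
The bound on $S$ is nearly sharp, since $S/e^2\to4.68$ as $e\to0$.

\subsection{Dependence on the Separation}

At larger $\ta$ the factor $g$ suppresses the sideband relative to the monopole. We quantify this in two complementary ways.

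First, we keep $e$ and $\nu$ arbitrary and use the two-multipole approximation. With $\Gamma_*$ in physical units,
\be
\sum_{N\ell m}\Big(\frac mj-N\Big)\Gamma_{(N)\ell m}
=\Gamma_*\sum_N\kappa_N\left[g_N^2s_N-\tfrac{10}{3}(1-g_N^2)NT_N^2\right].
\ee
Appendix~\ref{app:mono} shows that both $\kappa_Ng_N^2/N$ and $\kappa_N(1-g_N^2)/N$ are positive and decrease with $N$ when $k_1\ge8.5$. We apply Eq.~(\ref{eq:weights}) to the first term, and use $\sum_{N\ge1}N^2T_N^2=e^2$ in the second. The result is
\be
\sum_{N\ell m}\Big(\frac mj-N\Big)\Gamma_{(N)\ell m}\;\ge\;\frac{22g_1^2-10}{3}\,\Gamma_*\kappa_1e^2 .
\label{eq:finite}
\ee
In this range $g$ increases with $k$, and $g^2(8.5)=0.459>5/11$. Within the two-multipole approximation, the eccentricity therefore grows for all $e$ and $\nu$ whenever $\ta\le0.09$.

Second, we include the finite-size and second-order terms for equal masses and $e\ll1$. With $d\simeq\ta(1-e\cos\xi)$ and $\beta\simeq\xi+2e\sin\xi$, the bracket in Eq.~(\ref{eq:rate}) equals $w_\ell$ for $N=m$, and $e(\pm mw_\ell-\ta w_\ell'/2)$ for $N=m\pm1$. We define three quantities that tend to unity as $\ta\to0$,
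\be
\mathcal B=-\frac{3w_0'(\ta)}{\nu\ta}\bigg|_{k_1},\qquad
Q_N=\frac{3w_2(\ta)}{\nu\ta^2}\bigg|_{k_N},\qquad
\bar Q_N=\frac{3w_2'(\ta)}{2\nu\ta}\bigg|_{k_N}.
\ee
Odd multipoles vanish for equal masses. The $\ell=4$ form factor is smaller than $w_2$ by about $k^2\ta^2/140$ and enters quadratically, so we omit $\ell\ge4$. Then
\be
\gamma=\frac{\kappa_1\left[(2Q_1+\bar Q_1)^2-\frac23\bar Q_1^2-\frac{10}{3}\mathcal B^2\right]+\kappa_2Q_2^2-\kappa_3(2Q_3-\bar Q_3)^2}{4\kappa_2Q_2^2}.
\label{eq:gamma}
\ee

\begin{table}[h]
\centering
\begin{tabular}{ccccccccc}
\toprule
$\ta$&$\mathcal B$&$Q_1$&$\bar Q_1$&$Q_2$&$2Q_3-\bar Q_3$&$\chi$&$\gamma$&$\gamma$ of Ref.~\cite{Guo}\\
\midrule
$\to0$&1&1&1&1&1&1&$+0.83$&$+0.25$\\
0.01&0.980&0.921&0.918&0.939&0.956&0.93&$+0.72$&$-2.3$\\
0.05&0.915&0.768&0.760&0.818&0.861&0.79&$+0.51$&$-12$\\
0.10&0.838&0.648&0.638&0.719&0.780&0.67&$+0.33$&$-25$\\
0.20&0.692&0.494&0.481&0.583&0.664&0.52&$+0.13$&$-50$\\
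\bottomrule
\end{tabular}
\caption{Growth index for equal masses and $e\ll1$, from Eq.~(\ref{eq:g}) and the first few terms of Eq.~(\ref{eq:W}). The factor $\chi=\kappa_2Q_2^2\,\ta^{3/4}/2$ is the circular hardening rate divided by its leading-order value. The last column is $(10^{-3}-\ta)/(4\times10^{-3})$, which follows from the evolution equations of Ref.~\cite{Guo} with their coefficients $F$ set to unity.}
\label{tab:gamma}
\end{table}

Table~\ref{tab:gamma} lists the results. The additional terms suppress the monopole more than the sideband, so they favor growth. At $\ta=0.1$, the positive terms in Eq.~(\ref{eq:gamma}) exceed the negative ones by $25\%$, while the error parameter $\nu\ta^{5/4}$ is $1.4\%$. At $\ta=0.2$ these figures are $9\%$ and $3\%$, and we do not regard the sign as established. The growth thus extends to at least $\ta\approx0.1$, a hundred times the threshold found in Ref.~\cite{Guo}.

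\subsection{The SGWB Turnover}

For a circular binary, GW emission gives $\dd a/\dd t=-\frac{64}{5}\nu\alpha^6\ta^{-3}$~\cite{Peters}. The ratio of the ionization and GW hardening rates is then
\be
\mathcal R=\frac{\chi}{12}\,\frac{M_g}{M}\,\frac{\ta^{27/4}}{\alpha^5},
\ee
where $\chi\to1$ as $\ta\to0$ for any mass ratio.

The cloud mass changes by a bounded amount. Since $\dd M_g/\dd t=-M_g\sum\Gamma_{(N)\ell m}$ and $N\ge1$, Eq.~(\ref{eq:balance}) implies $|\dd M_g|\le\nu M\,|\dd\sqrt{\ta}\,|$. We may therefore treat $M_g$ as constant when $M_g\gg\nu M\sqrt{\ta}$.

The contribution of a binary to $h_c^2$ is proportional to the time it spends at each frequency~\cite{Phinney}. For identical circular binaries, with $M_g$ and $\chi$ constant and $f=\Omega/\pi$,
\be
h_c\propto\frac{f^{-2/3}}{\sqrt{1+(f_t/f)^{9/2}}},\qquad
f_t\approx3.7\,{\rm nHz}\,\Big(\frac{\chi M_g}{0.1M}\Big)^{2/9}\Big(\frac{\alpha}{0.01}\Big)^{17/9}\Big(\frac{10^9M_\odot}{M}\Big).
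\ee
Below the turnover $h_c\propto f^{19/12}$, whereas the $\ta^{9/4}$ rate would give $f^{5/4}$. The separation dependence of $\chi$ and the depletion of the cloud soften this leading-order slope.

For the reference values above, the turnover occurs at $\ta\approx0.07$, within the range where we have established growth. Its frequency is close to the $3.6\,$nHz implied by the hardening rate of Ref.~\cite{Guo}, so that prediction survives.

The eccentricity behaves differently. For $e\ll1$, GW emission alone gives $e\propto a^{19/12}$~\cite{Peters}. Combining the two effects at leading order in $\ta$ and constant $M_g$, we find
\be
\frac{\dd\ln e}{\dd\ln a}=\frac{19/12-\gamma_0\mathcal R}{1+\mathcal R},\qquad
e\propto a^{19/12}\,(1+\mathcal R)^{-\frac{4}{27}\left(\frac{19}{12}+\gamma_0\right)} .
\ee
The eccentricity peaks at $\mathcal R=19/(12\gamma_0)\approx1.9$, shortly before the binary reaches the turnover frequency.

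\section{Discussion}\label{sec:disc}

We have obtained the ionization rates of a gravitational molecule for arbitrary mass ratio and eccentricity, without dividing the cloud into regions. Well inside the Bohr radius, ionization makes the binary more eccentric, as stellar ejection typically does~\cite{Quinlan}. Circularization is therefore not a generic signature of a boson cloud. Conversely, analyses that assume a circular orbit inside a dense cloud should check that assumption wherever $\mathcal R\gtrsim1$ during the earlier inspiral.

Our expansion does not control comparable masses at $\ta\gtrsim0.2$. The monopole dominates the simulated $N=1$ flux at $\ta=0.8$, so a phase of circularization probably precedes the growth. Our first-order form factors suggest that it is mild, with $\gamma\approx-3$ at that separation rather than $-200$. Locating the sign change and finding the net eccentricity accumulated from $\ta\sim1$ will require a non-perturbative solution of Eq.~(\ref{eq:schr}). A direct test of our result is the ratio $\Gamma_{(1)22}/\Gamma_{(1)00}$ at small $e$, which should exceed unity at $\ta=0.1$ and approach $27/10$ as $\ta\to0$.

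We have also omitted accretion. Each BH of mass $m_i$ absorbs $16\pi G^2m_i^2\rho_0$ per unit time~\cite{Unruh}. For equal masses, the resulting $\dd\ln M/\dd t$ is about $30\,\alpha^3\ta^{-11/4}$ times the ionization hardening rate. This is roughly $5\%$ at the turnover of our reference binary, and it becomes more important at larger $\alpha$.

\appendix

\section{The Quadrupole Integral}\label{app:I2}

Let $\sigma=\mi/k$ and $z_0=(1-\sigma)/2$. We insert Euler's integral for ${}_1F_1$ into $I_2$ and integrate over $r$, which gives
\be
I_2=-\frac{\mathcal N_2}{4k^2\,B(3+\sigma,3-\sigma)}\int_0^1\frac{y^{2+\sigma}(1-y)^{2-\sigma}}{(z_0-y)^2}\,\dd y .
\ee
The beta function is $B=\pi\sigma(1-\sigma^2)(4-\sigma^2)/(120\sin\pi\sigma)$.

The function $\Phi(z)=z^4(1-1/z)^{2-\sigma}$ is analytic outside $[0,1]$. Its jump across that interval is $-2\mi\sin(\pi\sigma)\,y^{2+\sigma}(1-y)^{2-\sigma}$. If $\Pi$ denotes its polynomial part at infinity, Cauchy's formula gives
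\be
\int_0^1\frac{y^{2+\sigma}(1-y)^{2-\sigma}}{z-y}\,\dd y=\frac{\pi}{\sin\pi\sigma}\left[\Phi(z)-\Pi(z)\right].
\ee
The derivatives are
\be
\begin{split}
\Phi'&=z(z-1)(4z-2-\sigma)(1-1/z)^{-\sigma},\\
\Pi'&=4z^3+3(\sigma-2)z^2+(\sigma-2)(\sigma-1)z+\tfrac16\sigma(\sigma-1)(\sigma-2).
\end{split}
\ee
Since $(1-1/z_0)^{-\sigma}=\lambda$, we find $\Phi'(z_0)=\frac34\sigma(1-\sigma^2)\lambda$ and $\Pi'(z_0)=\frac1{12}\sigma(1-\sigma^2)$. Therefore
\be
I_2=\frac52\,\mathcal N_2\,\frac{9\lambda-1}{1+4k^2}.
\ee
With $\mathcal N_2=\sqrt{(1+k^2)(1+4k^2)}/30$, this is Eq.~(\ref{eq:g}).

\section{Sign of the Eccentricity Evolution}\label{app:sign}

\subsection{Harmonics and Sum Rules}

Let $\varrho=d/\ta$, $T=\varrho^2$ and $Z=\varrho^2\me^{2\mi\beta}=(\cos\mathcal E-e+\mi j\sin\mathcal E)^2$. The Fourier coefficients follow as in Ref.~\cite{PM}. Integration by parts shows that the $n$th coefficient of $\me^{\mi p\mathcal E}$ is $(p/n)J_{n-p}(ne)$. Hence
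\be
Z_n=\frac1n\left[\frac{(1+j)^2}{2}J_{n-2}-e(1+j)J_{n-1}+e(1-j)J_{n+1}-\frac{(1-j)^2}{2}J_{n+2}\right],
\ee
with all Bessel functions evaluated at $ne$, and $T_n=-2J_n/n^2$. For $N\ge1$, the Bessel recurrences reduce these to
\be
\begin{gathered}
T_N=-e^2\Theta,\qquad Z_{\pm N}=\Theta\,(A\pm jB),\qquad \Theta=\frac{2J_N(Ne)}{N^2e^2},\\
A=2Nj^2u-1-j^2,\qquad B=2(Nj^2-u),\qquad u=\frac{eJ_N'(Ne)}{J_N(Ne)} .
\end{gathered}
\label{eq:closed}
\ee
Substituting into Eq.~(\ref{eq:FS}) gives
\be
s_N=2\Theta^2\left[4AB-N\left(A^2+j^2B^2+2e^4\right)\right].
\label{eq:sN}
\ee

Now let a dot denote $\dd/\dd\xi$, and let $\langle\cdot\rangle$ be the orbit average. Kepler motion gives $\varrho^2\dot\beta=j$, $|\dot Z|^2=4(2\varrho-\varrho^2)$ and $\dot T=2e\sin\mathcal E$. Also $\langle\varrho\rangle=1+e^2/2$, $\langle\varrho^2\rangle=1+3e^2/2$ and $\langle\sin^2\mathcal E\rangle=1/2$. By Parseval's theorem,
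\be
\sum_{n\in\mathbb Z}nZ_n^2=2j\langle\varrho^2\rangle=j(2+3e^2),\qquad
\sum_{n\in\mathbb Z}n^2Z_n^2=4-2e^2,\qquad
\sum_{N\ge1}N^2T_N^2=e^2 .
\ee
It follows that $\sum N^2\sigma_N=4+2e^2$, and that $\sum Ns_N=2(2+3e^2)-(4+2e^2)=4e^2$.

\subsection{Harmonics with $N\ge3$}

We first show that $j<u<1$. Bessel's equation gives
\be
e\,\frac{\dd u}{\dd e}=N(j^2-u^2),\qquad u=1-\frac{Ne^2}{2(N+1)}+\mathcal O(e^4),
\ee
so $u>j$ at small $e$. At a first point where $u=j$, we would have $\dd(u-j)/\dd e=e/j>0$. This is impossible if $u-j$ reaches zero from above. Thus $u>j$ on $(0,1)$, and in particular $J_N(Ne)$ is increasing and never vanishes. The differential equation then shows that $u$ decreases, so $u<1$.

Next, $4AB-NA^2\le4B^2/N$ for any $A$. By Eq.~(\ref{eq:sN}), $s_N<0$ whenever
\be
2\,(4-N^2j^2)\,(Nj^2-u)^2<N^2e^4 .
\ee
For $N\ge3$ there are three cases.
\begin{enumerate}
\item If $Nj\ge2$, the left side is not positive.
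\item If $Nj<2$ and $u\ge Nj^2$, then $0\le u-Nj^2<1-j^2=e^2$. The left side is below $8e^4<N^2e^4$.
\item If $Nj<2$ and $u<Nj^2$, then $u>j$ implies $Nj>1$. Moreover $0<Nj^2-u<j(Nj-1)<j<2/3$. The left side is below $2\cdot3\cdot\frac49=\frac{24}{9}$, and the right side exceeds $9\left(\frac59\right)^2=\frac{25}{9}$.
\end{enumerate}
Hence $s_N<0$ for all $N\ge3$.

\subsection{The Harmonic $N=1$}

Write $u=1-ce^2$, where $c=J_2/(eJ_1)=(1+J_3/J_1)/4$ and the Bessel functions are evaluated at $e$. Their alternating series give $J_1\ge\frac e2(1-\frac{e^2}{8})$ and $0<J_3\le e^3/48$. Hence $\frac14<c\le\frac{11}{42}$.

We now have $A=-e^2(1+2cj^2)$ and $B=-2e^2(1-c)$. Eq.~(\ref{eq:sN}) becomes
\be
s_1=8J_1^2P,\qquad P=5-8c-(4-20c+20c^2)j^2-4c^2j^4 .
\ee
At fixed $c$, $P$ is concave in $j^2$. It equals $5-8c>2.8$ at $j=0$, and $\frac52-24(c-\frac14)^2>2.4$ at $j=1$. Therefore $P>2.4+0.4e^2$, and
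\be
s_1>2e^2\left(1-\tfrac14e^2\right)\left(2.4+0.4e^2\right)\ge4.2\,e^2 .
\ee
The last step holds because the product of the two brackets is concave in $e^2$, with endpoint values $2.4$ and $2.1$. This completes the proof of Eq.~(\ref{eq:facts}).

\subsection{Monotonicity of the Coulomb Weights}\label{app:mono}

With $x=2\pi/k$, direct differentiation gives
\be
\frac{\dd\ln\kappa}{\dd\ln k}=\frac{x}{\me^x-1}<1,\qquad
\frac{\dd\ln g}{\dd\ln k}=\frac{9\lambda}{9\lambda-1}\left(\frac{2\arctan k}{k}-\frac{2}{1+k^2}\right)-\frac{3k^2}{(1+k^2)(1+4k^2)} .
\ee
For $k\ge8.5$ we have $\lambda>\me^{-\pi/8.5}>0.69$, so $1<9\lambda/(9\lambda-1)<1.2$. It follows that
\be
0<\frac{2.9}{k}-\frac{2.75}{k^2}<\frac{\dd\ln g}{\dd\ln k}<\frac{1.2\,\pi}{k}<0.45 .
\ee
Thus $g$ increases toward its limit $1$, and $1-g^2$ is positive and decreasing.

At fixed $\ta$ we have $N\propto1+k_N^2$, whose logarithmic slope exceeds $1.97$ in this range. The slopes of $\kappa g^2$ and $\kappa(1-g^2)$ are below $1.9$ and $1$, respectively. Both $\kappa_Ng_N^2/N$ and $\kappa_N(1-g_N^2)/N$ therefore decrease with $N$.

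\section{Recovering the Coefficients of the Co-moving Decomposition}\label{app:check}

We take $\nu=1/4$ and $\ta=1/2$, where the coefficients of Ref.~\cite{Guo} are normalized. The truncated integrals follow term by term from Eq.~(\ref{eq:rec}).

For the non-co-moving channel, $k_2=3.2115$, $\kappa_2=7.318$ and $I_2=0.13297$. The region $r<\ta$ contributes $0.05428$ to $I_2$. Removing it gives
\be
\Gamma_{(2)22}=\tfrac65\,\kappa_2\,(\nu\ta^2\times0.07869)^2=2.12\times10^{-4}=1.01\times10^{-3}\,\ta^{9/4}.
\ee

For the co-moving channel, $k_1=2.158$ and $\kappa_1=6.645$. Integrating Eq.~(\ref{eq:HC}) over $r<\ta$ gives $\Gamma_{(1)00}=4\kappa_1e^2\mathcal J^2$, with
\be
\mathcal J=\int_0^{\ta}\Big(\frac1r-1+\Omega r\Big)R_0\,\me^{-r}r^2\dd r
+\int_0^{\ta/2}\Big(\frac1r-\frac2{\ta}\Big)R_0\,\me^{-r}r^2\dd r=0.0584+0.0080 .
\ee
The first integral is $\mathcal J_{\rm surf}$ of Eq.~(\ref{eq:surf}) and does not depend on the presence of a companion. The sum gives $\Gamma_{(1)00}=1.11\,e^2\ta^{13/4}$. The projected potential printed in Ref.~\cite{Guo} differs from Eq.~(\ref{eq:HC}) in some signs and factors. We have used the operator that follows from the coordinate transformation, and it is this operator that reproduces the quoted coefficient.

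\end{document}
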